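\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[The degree formula for the generalized Lam\'e equation]{A residue proof of the degree formula for the generalized Lam\'{e} equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Kuo and Lin proved that the addition map from the spectral curve of
\[
y''(z)=\bigg[\sum_{k=0}^{3}n_{k}(n_{k}+1)\wp(z+\tfrac{\omega_{k}}{2}|\tau)+B\bigg]y(z),
\qquad n_{k}\in\mathbb{Z}_{\geq0},
\]
to the torus $E_\tau$ has degree $\sum_{k=0}^3 n_k(n_k+1)/2$. We give a short,
self-contained proof, which applies the residue theorem to one differential on
the spectral curve. The same computation gives their second formula
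$\sum_{k=0}^3 n_k(n_k+1)+1$ for the equation with two additional apparent
singularities.
\end{abstract}

\maketitle

\section{Introduction}

Fix $\tau$ in the upper half plane $\mathbb{H}$. Put
$\Lambda_\tau=\mathbb{Z}+\mathbb{Z}\tau$, $E_\tau=\mathbb{C}/\Lambda_\tau$ and
$(\omega_0,\omega_1,\omega_2,\omega_3)=(0,1,\tau,1+\tau)$. We write $[z]$ for
the class of $z$ in $E_\tau$, and $E_\tau[2]$ for the set of the four points
$[\frac{\omega_k}{2}]$. The Weierstrass functions $\wp,\zeta,\sigma$ of
$\Lambda_\tau$ satisfy
\begin{equation}\label{law}
\zeta(z+\omega_j)=\zeta(z)+\eta_j,\qquad
\sigma(z+\omega_j)=-e^{\eta_j(z+\omega_j/2)}\sigma(z),\qquad j=1,2,
\end{equation}
and the quasi-periods obey the Legendre relation $\tau\eta_1-\eta_2=2\pi i$.

For $\mathbf{n}=(n_0,n_1,n_2,n_3)\in\mathbb{Z}_{\geq0}^4$, the
\emph{generalized Lam\'e equation} is
\begin{equation}\label{H}
y''=(I_{\mathbf n}(z)+B)y,\qquad
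I_{\mathbf n}(z):=\sum_{k=0}^3n_k(n_k+1)\wp(z+\tfrac{\omega_k}{2}).
\end{equation}
Treibich and Verdier \cite{TV2} showed that $I_{\mathbf n}$ is a finite-gap
potential. Accordingly, \eqref{H} has a hyperelliptic \emph{spectral curve}
$\Gamma_{\mathbf n}=\{(B,W)\mid W^2=Q_{\mathbf n}(B)\}$, and each point of this
curve determines a solution
\[
y(z)=\frac{e^{cz}\prod_{i=1}^{N}\sigma(z-a_i)}
{\prod_{k=0}^3\sigma(z-\frac{\omega_k}{2})^{n_k}},\qquad N=\sum_{k=0}^3n_k.
\]
The \emph{addition map} $\sigma_{\mathbf n}$ sends the point to $[\alpha]$, where
\begin{equation}\label{alpha}
\alpha:=\sum_{i=1}^Na_i-\sum_{k=1}^3\frac{n_k\omega_k}{2}.
\end{equation}
It extends to the compactification $\overline{\Gamma_{\mathbf n}}$. Its degree
is of interest because it is the weight of the premodular form which describes
the monodromy of \eqref{H}; see \cite{LW,CKL}.

Chen, Kuo and Lin \cite{CKL} also considered, for $[p]\notin E_\tau[2]$ and
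$A\in\mathbb{C}$, the equation
\begin{equation}\label{G}
\begin{split}
y''=\big[&I_{\mathbf n}(z)+\tfrac34(\wp(z+p)+\wp(z-p))
+A(\zeta(z+p)-\zeta(z-p))\\
&+A^2-\zeta(2p)A-\tfrac34\wp(2p)-I_{\mathbf n}(p)\big]y.
\end{split}
\end{equation}
It has a spectral curve
$\Gamma_{\mathbf n,p}=\{(A,W)\mid W^2=Q_{\mathbf n,p}(A)\}$ and an addition map
$\sigma_{\mathbf n,p}$ of the same kind. All the definitions are recalled in
Section \ref{sec2}. Our aim is to give a simple proof of their main result
\cite[Theorems 1.2 and 6.1]{CKL}.

\begin{theorem}\label{main}
For all $\tau\in\mathbb H$, $\mathbf n\in\mathbb{Z}_{\geq0}^4$ and
$[p]\in E_\tau\setminus E_\tau[2]$,
\[
\deg\sigma_{\mathbf n}=\sum_{k=0}^3\frac{n_k(n_k+1)}{2},\qquad
\deg\sigma_{\mathbf n,p}=\sum_{k=0}^3n_k(n_k+1)+1.
\]
\end{theorem}

Here the degree is the number of points in a fiber, counted with multiplicity on
the normalization of the curve. The constant map $\sigma_{(0,0,0,0)}$ has
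degree $0$.

For the Lam\'e case $\mathbf n=(n,0,0,0)$, Lin and Wang \cite{LW} obtained the
first formula from the theorem of the cube. The proof in \cite{CKL} starts from
that case. It shows that the degrees do not depend on $\tau$ and $p$, follows the
fibers of $\sigma_{\mathbf n,p}$ as $p$ tends to a half period, and ends with an
induction on $\mathbf n$. Recently Chou, Wang and Wu \cite{CWW} found a formula
for the generic degree with arbitrary poles and weights; see also Kuo and Liang
\cite{KL} for non-even potentials. The first formula can also be read from the
Treibich--Verdier theory \cite{TV1}, once $\sigma_{\mathbf n}$ is identified with
a tangential cover. There the degree is related to the poles of the potential
through the theta divisor of the compactified Jacobian; see
\cite[Section 1]{Tre} for a summary.

Our proof keeps $\tau$, $\mathbf n$ and $p$ fixed, and uses no Jacobian. The idea
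is to consider the exponent $c$ together with $\alpha$. The pair $(c,\alpha)$ is
defined up to adding integer combinations of $(\eta_1,\omega_1)$ and
$(\eta_2,\omega_2)$, so for $u\in\mathbb C$ the differential
\[
\Omega=\big(c-\zeta(\alpha-u)\big)\,d\alpha
\]
is single-valued on the spectral curve. Its finite poles are the points over
$[u]$, and each contributes $-1$ to the sum of residues, counted with
multiplicity. Hence \emph{the degree is the residue of $c\,d\alpha$ at
infinity}. For \eqref{H}, with $t=B^{-1/2}$, expanding the square root of
$I_{\mathbf n}+B$ gives $c\sim t^{-1}$ and
$\alpha\sim t\sum_k n_k(n_k+1)/2$, and the first formula follows.

The ingredients have a history. The function $c-\zeta(\alpha)$ is the parameter
of the Hermite--Krichever ansatz \cite{Kr,Tak4}, and it is central in
\cite{TV1,LW}. The expansion at infinity is the usual WKB expansion. For
\eqref{H}, its leading terms were found by Takemura
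\cite[Proposition 3.2]{Tak4} by means of hyperelliptic integrals. The residue
identity is a form of Riemann's bilinear relation for two differentials of the
second kind with integer periods; such pairs are used for Calogero--Moser curves
in \cite{GK}. Our contribution is the observation that this identity and this
expansion already prove both formulas of Theorem \ref{main}.

Section \ref{sec2} defines the addition map and expresses $(c,\alpha)$ by two
integrals. These integrals are expanded at infinity in Section \ref{sec3}, and
the residues are summed in Section \ref{sec4}. Only classical facts on elliptic
functions, linear ODEs and compact Riemann surfaces are assumed.

\section{Monodromy and the addition map}\label{sec2}

We treat the two equations together, writing them as $y''=I(z;\lambda)y$ with
\[
(\lambda,\epsilon)=(B,0)\ \text{ for \eqref{H}},\qquad
(\lambda,\epsilon)=(A,1)\ \text{ for \eqref{G}}.
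\]
Terms involving $p$ are to be omitted when $\epsilon=0$. The potential $I$ is
even and elliptic in $z$, with poles in $S:=E_\tau[2]\cup\{\pm[p]\}$. The local
exponents are $-n_k,\,n_k+1$ at $\frac{\omega_k}{2}$ and $-\frac12,\,\frac32$ at
$\pm p$. A prime denotes $d/dz$.

\subsection{The spectral curve}
A product of two solutions satisfies
\begin{equation}\label{third}
\Phi'''-4I\Phi'-2I'\Phi=0.
\end{equation}
The spectral curve is defined through the following known fact.

\medskip
\noindent\textbf{Theorem 2.A} (Takemura \cite[Proposition 3.5]{Tak1}, \cite{Tak}).
\emph{Equation \eqref{third} has a solution
\begin{equation}\label{Phi}
\Phi(z;\lambda)=\tfrac12\lambda^g+\sum_{j=0}^{g-1}\varphi_j(z)\lambda^j,
\end{equation}
where the $\varphi_j$ are elliptic with poles in $S$, such that
$\Phi(\cdot\,;\lambda)\not\equiv0$ for every $\lambda\in\mathbb C$.}
\medskip

The normalized solution used in \cite{CKL} has these properties, and we need no
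others. To keep the paper self-contained, we include a proof of existence.

\begin{proof}
No solution of $y''=Iy$ contains a logarithm. At $\frac{\omega_k}{2}$ this holds
because $I$ is even about that point and the exponents differ by an odd integer.
At $x=z-p=0$ we have $I=\frac34x^{-2}-Ax^{-1}+A^2+O(x)$, so the Frobenius series
$x^{-1/2}(1+Ax+\cdots)$ is unobstructed. The point $-p$ follows by symmetry.

Hence the functions $y(z)(\wp(z)-\wp(p))^{\epsilon/2}$ form a two-dimensional
space of meromorphic functions on $\mathbb C$, stable under $z\mapsto-z$ and
under translations by $\Lambda_\tau$. Let $f$ be a common eigenfunction of these
commuting translations. Then $f(z)f(-z)(\wp(z)-\wp(p))^{-\epsilon}$ is a nonzero
elliptic solution of \eqref{third}. It lies in the finite-dimensional space $V$
of elliptic functions with poles of order at most $2n_k$ at $\frac{\omega_k}2$,
at most $\epsilon$ at $\pm p$, and no others.

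On $V$, equation \eqref{third} is thus a linear system, polynomial in $\lambda$,
with a nonzero solution for every $\lambda$. So it has a nonzero solution
$\sum_{j\le g}\varphi_j\lambda^j\in V[\lambda]$. Take $g$ minimal. Then the
solution vanishes at no $\lambda_0$, since otherwise we could divide it by
$\lambda-\lambda_0$. The coefficient of $\lambda^{g+1+\epsilon}$ in
\eqref{third} gives $\varphi_g'=0$, and we rescale to get $\varphi_g=\frac12$.
\end{proof}

By \eqref{third}, the expression
\begin{equation}\label{Q}
Q(\lambda):=\Phi'^{\,2}-2\Phi\Phi''+4I\Phi^2
\end{equation}
does not depend on $z$. By \eqref{Phi}, it is a monic polynomial of degree
$2g+1+\epsilon$. The spectral curve $\Gamma_{\mathbf n}$ or
$\Gamma_{\mathbf n,p}$ is
\[
\Gamma:=\{(\lambda,W)\in\mathbb C^2\mid W^2=Q(\lambda)\}.
\]

\subsection{The addition map}
To a point $P=(\lambda,W)\in\Gamma$ we attach the elliptic function
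\[
v(z):=\frac{\Phi'(z;\lambda)+W}{2\Phi(z;\lambda)}.
\]
By \eqref{Q} it satisfies $v'+v^2=I$, so $y=\exp\int v\,dz$ solves $y''=Iy$.

Since $I$ has at most double poles, the equation $v'+v^2=I$ forces the poles of
$v$ to be simple, and the residue of $v$ at any point to be a local exponent
there ($0$ or $1$ at an ordinary point). Thus each residue exceeds the smaller
exponent by a nonnegative integer. The residues add up to zero, so Liouville's
theorem gives
\begin{equation}\label{v}
v=c+\sum_{i=1}^N\zeta(z-a_i)-\sum_{k=0}^3n_k\zeta(z-\tfrac{\omega_k}2)
-\tfrac\epsilon2\big(\zeta(z+p)+\zeta(z-p)\big)
\end{equation}
for some $c,a_1,\dots,a_N\in\mathbb C$, where $N=\sum_kn_k+\epsilon$. The
$[a_i]$ are unique up to order; they may coincide or lie in $S$. As in
\cite{CKL}, the addition map is
\[
\sigma_*(P):=[\alpha]\in E_\tau,\qquad\alpha\text{ given by \eqref{alpha}},
\]
where $\sigma_*$ stands for $\sigma_{\mathbf n}$ or $\sigma_{\mathbf n,p}$.

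We now recover $(c,\alpha)$ from the monodromy of $y$. Put
\[
L:=\mathbb Z(\eta_1,\omega_1)+\mathbb Z(\eta_2,\omega_2)\subset\mathbb C^2,\qquad
\psi(z):=\tfrac\epsilon2\big(\zeta(z+p)+\zeta(z-p)-2\zeta(z)\big).
\]
For $z_0\in\mathbb C$, let $\ell_j$ be the segment from $z_0$ to $z_0+\omega_j$,
$j=1,2$.

\begin{lemma}\label{period}
Suppose that $\ell_1$ and $\ell_2$ avoid $S$ and the zeros of
$\Phi(\cdot\,;\lambda)$. Then, modulo $L$, the pair $(c,\alpha)$ is the unique
solution of the linear system
\begin{equation}\label{system}
c\,\omega_j-\alpha\,\eta_j=\int_{\ell_j}(v+\psi)\,dz,\qquad j=1,2.
\end{equation}
In particular, $(c,\alpha)$ is a well-defined holomorphic map
$\Gamma\to\mathbb C^2/L$.
\end{lemma}

\begin{proof}
By \eqref{v} we have $v+\psi=f'/f$, where
\[
f(z)=\frac{e^{cz}\prod_{i=1}^N\sigma(z-a_i)}
{\sigma(z)^\epsilon\prod_{k=0}^3\sigma(z-\frac{\omega_k}2)^{n_k}}.
\]
By \eqref{law}, $f(z+\omega_j)=e^{c\omega_j-\alpha\eta_j}f(z)$. So
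\eqref{system} holds modulo $2\pi i\mathbb Z$. By the Legendre relation, the
linear map $(c,\alpha)\mapsto(c\omega_j-\alpha\eta_j)_{j=1,2}$ sends
$(\eta_1,\omega_1)$ to $(0,2\pi i)$ and $(\eta_2,\omega_2)$ to $(-2\pi i,0)$.
It is therefore invertible and carries $L$ onto $(2\pi i\mathbb Z)^2$. This
proves the first assertion.

Given any $(\lambda_0,W_0)\in\Gamma$, a generic $z_0$ satisfies the hypothesis
because $\Phi(\cdot\,;\lambda_0)\not\equiv0$. The same $z_0$ works for nearby
$\lambda$, and the integrals in \eqref{system} are holomorphic in $(\lambda,W)$.
\end{proof}

\section{The addition map at infinity}\label{sec3}

Let $X$ be the normalization of $\overline\Gamma$. Since $Q$ is monic of degree
$2g+1+\epsilon$, there are $1+\epsilon$ points of $X$ over $\lambda=\infty$. Each
has a local coordinate $t$ such that
\begin{equation}\label{t}
\lambda=t^{-2}\ \ (\epsilon=0),\qquad \lambda=\pm t^{-1}\ \ (\epsilon=1),\qquad
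W/\lambda^g=t^{-1}+O(1).
\end{equation}
The sign distinguishes the two points when $\epsilon=1$. Put
\[
\nu:=\frac12\bigg(\sum_{k=0}^3n_k(n_k+1)+\epsilon\bigg).
\]

\begin{proposition}\label{infinity}
Near each point at infinity, $(c,\alpha)$ has a branch which is meromorphic in
$t$ and satisfies
\[
c=t^{-1}+O(1),\qquad \alpha=\alpha_0+\nu t+O(t^2)
\]
for some $\alpha_0\in\mathbb C$.
\end{proposition}

\begin{proof}
Fix $\ell_1,\ell_2$ avoiding $S$. All estimates below are uniform on
$\ell_1\cup\ell_2$. We first complete the square, writing
\begin{equation}\label{square}
I=(t^{-1}+\beta(z))^2+U(z).
\end{equation}
For $\epsilon=0$, take $\beta=0$ and $U=I_{\mathbf n}$. For $\epsilon=1$, the
function $h:=\zeta(z+p)-\zeta(z-p)-\zeta(2p)$ satisfies the classical identity
$h^2=\wp(z+p)+\wp(z-p)+\wp(2p)$ \cite[\S20.41]{WW}. So \eqref{square} holds with
$\beta=\pm h/2$ and
\[
U=I_{\mathbf n}(z)+\tfrac12(\wp(z+p)+\wp(z-p))-\wp(2p)-I_{\mathbf n}(p).
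\]
Any translate of $\wp$ in these formulas has integral $-\eta_j$ over $\ell_j$.
Hence, in both cases,
\begin{equation}\label{U}
\frac12\int_{\ell_j}U\,dz=C\omega_j-\nu\eta_j
\end{equation}
with a constant $C$ independent of $j$.

By \eqref{Phi}, the periodic function $2\Phi/\lambda^g$ equals $1+O(t)$. So for
small $t\neq0$ it has no zero on $\ell_j$, and
$\int_{\ell_j}\Phi'/\Phi\,dz=0$. Also $\Phi'/\Phi$ and $\Phi''/\Phi$ are $O(t)$.
Dividing \eqref{Q} by $4\Phi^2$, we obtain
\[
\Big(\frac W{2\Phi}\Big)^2=I+O(t)=(t^{-1}+\beta)^2+U+O(t).
\]
We take the square root, whose sign is fixed by \eqref{t}:
\[
\frac W{2\Phi}=t^{-1}+\beta+\frac t2\,U+O(t^2).
\]
By \eqref{U}, the system \eqref{system} now reads
\[
c\,\omega_j-\alpha\,\eta_j=\omega_jt^{-1}+\int_{\ell_j}(\beta+\psi)\,dz
+(C\omega_j-\nu\eta_j)\,t+O(t^2),\qquad j=1,2.
\]
The right side is holomorphic for small $t\ne0$, and its second term does not
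depend on $t$. Since $(\omega_1,\omega_2)$ and $(\eta_1,\eta_2)$ are linearly
independent, comparing their coefficients gives the assertion.
\end{proof}

\begin{corollary}\label{extend}
The addition map extends to a holomorphic map $\sigma_*:X\to E_\tau$, and $X$ is
connected.
\end{corollary}

\begin{proof}
The extension follows from Lemma \ref{period} and Proposition \ref{infinity}. If
$X$ were disconnected, $Q$ would be a square. Then $\epsilon=1$ and $X$ would
consist of two spheres. A holomorphic map from a sphere to $E_\tau$ is constant,
and this contradicts Proposition \ref{infinity} because $\nu>0$.
\end{proof}

\section{The degree of the addition map}\label{sec4}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $u\in\mathbb C$ such that $[u]$ is not the image of a point at infinity,
and consider
\[
\Omega:=\big(c-\zeta(\alpha-u)\big)\,d\alpha .
\]
By \eqref{law}, this expression is unchanged when $(c,\alpha)$ is replaced by
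$(c+\eta_j,\alpha+\omega_j)$. Hence, by Lemma \ref{period} and Proposition
\ref{infinity}, $\Omega$ is a meromorphic differential on the compact Riemann
surface $X$.

At a finite point of $X$, both $c$ and $\alpha$ are holomorphic. So $\Omega$ has
a pole there only if the point lies over $[u]$. If $\sigma_*$ takes the value
$[u]$ there with multiplicity $m$, the residue is $-m$, because $\zeta$ has
simple poles of residue $1$. The finite residues therefore add up to
$-\deg\sigma_*$.

At each of the $1+\epsilon$ points at infinity, $\zeta(\alpha-u)$ is holomorphic
by the choice of $u$. Proposition \ref{infinity} gives
\[
\Omega=\big(t^{-1}+O(1)\big)\big(\nu+O(t)\big)\,dt,
\]
so the residue is $\nu$. By the residue theorem,
\[
\deg\sigma_*=(1+\epsilon)\,\nu .
\]
This equals $\sum_kn_k(n_k+1)/2$ for $\epsilon=0$, and $\sum_kn_k(n_k+1)+1$ for
$\epsilon=1$.
\end{proof}

The recursion on which the induction in \cite{CKL} rests is now a consequence.
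Let $\mathbf n_k^\pm$ be obtained from $\mathbf n$ by changing $n_k$ to
$n_k\pm1$. An entry $-1$ is read as $0$, since both give the same equation.

\begin{corollary}[{\cite[Theorem 1.3]{CKL}}]
For $k=0,1,2,3$, we have
$\deg\sigma_{\mathbf n,p}=\deg\sigma_{\mathbf n_k^+}+\deg\sigma_{\mathbf n_k^-}$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} and the identity
$\frac12(n+1)(n+2)+\frac12(n-1)n=n(n+1)+1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CKL} Z. Chen, T.-J. Kuo and C.-S. Lin,
\emph{The geometry of generalized Lam\'e equation, I},
J. Math. Pures Appl. 127 (2019), 89--120. Theorem numbers refer to
arXiv:1708.05306.

\bibitem{CWW} Y.-C. Chou, C.-L. Wang and P.-S. Wu,
\emph{A theory of generalized Lam\'e curves}, arXiv:2604.21880.

\bibitem{GK} S. Grushevsky and I. Krichever,
\emph{Real-normalized differentials and the elliptic Calogero--Moser system},
arXiv:1108.4211.

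\bibitem{Kr} I. M. Krichever,
\emph{Elliptic solutions of the Kadomtsev--Petviashvili equation and integrable
systems of particles}, Funct. Anal. Appl. 14 (1980), 282--290.

\bibitem{KL} T.-J. Kuo and X. Liang,
\emph{Componentwise geometry and monodromy of generalized Lam\'e equations},
arXiv:2608.22243.

\bibitem{LW} C.-S. Lin and C.-L. Wang,
\emph{Mean field equations, hyperelliptic curves and modular forms: II},
J. \'Ec. polytech. Math. 4 (2017), 557--593.

\bibitem{Tak1} K. Takemura,
\emph{The Heun equation and the Calogero--Moser--Sutherland system I: the Bethe
Ansatz method}, Comm. Math. Phys. 235 (2003), 467--494.

\bibitem{Tak4} K. Takemura,
\emph{The Heun equation and the Calogero--Moser--Sutherland system IV: the
Hermite--Krichever Ansatz}, Comm. Math. Phys. 258 (2005), 367--403.

\bibitem{Tak} K. Takemura,
\emph{The Hermite--Krichever Ansatz for Fuchsian equations with applications to
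the sixth Painlev\'e equation and to finite-gap potentials},
Math. Z. 263 (2009), 149--194.

\bibitem{Tre} A. Treibich,
\emph{Hyperelliptic tangential covers and even elliptic finite-gap potentials,
back and forth}, arXiv:2501.16483.

\bibitem{TV1} A. Treibich and J.-L. Verdier, \emph{Solitons elliptiques},
The Grothendieck Festschrift, Vol. III, Birkh\"auser, 1990, 437--480.

\bibitem{TV2} A. Treibich and J.-L. Verdier,
\emph{Rev\^etements exceptionnels et sommes de 4 nombres triangulaires},
Duke Math. J. 68 (1992), 217--236.

\bibitem{WW} E. T. Whittaker and G. N. Watson,
\emph{A Course of Modern Analysis}, 4th ed., Cambridge University Press, 1927.

\end{thebibliography}

\end{document}
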